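\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Upd}{\mathrm{Upd}}
\newcommand{\Capped}{\textsc{CappedFlow}}
\newcommand{\Ramp}{\textsc{Ramp}}

\title{Capped Electric Flows for Simpler Maximum Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a maximum $s$-$t$ flow in a directed graph with $m$ edges and integer capacities at most $U$ can be computed with high probability in $m^{11/8+o(1)}U^{1/4}$ time (Liu, Sidford 2019). The same proof gives the later bound $m^{4/3+o(1)}U^{1/3}$ (Liu, Sidford 2020; Kathuria 2020).

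The algorithm raises the voltage between $s$ and $t$ on a fixed schedule. Each iteration makes one call to the smoothed $\ell_2$-$\ell_p$ flow solver of Kyng, Peng, Sachdeva, and Wang (2019) and updates two numbers per edge by an explicit formula. There are no barrier weights, centering steps, or dynamic data structures. The error of a step is never corrected during the iteration. We show that it is bounded, up to a factor $m^{o(1)}$, by the energy of the step, and we bound the total energy by one summation by parts.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the maximum flow problem we are given a directed graph with $m$ edges, integer capacities at most $U$, and two vertices $s$ and $t$. The task is to send as much flow from $s$ to $t$ as the capacities allow. Liu and Sidford \cite{LS19} solved it in $m^{11/8+o(1)}U^{1/4}$ time by combining an interior point method (IPM) with the smoothed $\ell_2$-$\ell_p$ flow solver of Kyng, Peng, Sachdeva, and Wang \cite{KPSW19}. This paper derives their theorem from the same solver by a short elementary argument.

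\subsection{Beyond Weights and Centering}

A long step of an IPM leaves the central path, and much of \cite{LS19} is concerned with getting back. Barrier weights are raised to control congestion, partly lowered after the step, and raised again on two exceptional sets of edges. Newton steps then restore centrality. Preconditioning edges and a bound on the total weight keep this process going.

We make no attempt to get back. For each residual capacity we keep a positive estimate $x$, whose reciprocal $1/x$ serves as a dual variable. A step asks for a linear change in both $x$ and $1/x$, and only one request can be met exactly. We meet the request of the larger number and leave the error in the smaller one. The total error is then small enough to be repaired at the end with augmenting paths. The flow may violate capacities along the way, which does no harm because the steps depend only on the estimates.

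\subsection{Our Results}

\begin{theorem}[Maximum Flow]
\label{thm:main}
A maximum $s$-$t$ flow in a directed graph with $m$ edges and integer capacities at most $U$ can be computed with high probability in time $m^{11/8+o(1)}U^{1/4}$. For $U\le\sqrt m$ the time is $m^{4/3+o(1)}U^{1/3}$.
\end{theorem}

The usual reduction to unit capacity flow gives the following.

\begin{corollary}[Bipartite Matching]
A maximum matching in a bipartite graph with $m$ edges can be computed with high probability in time $m^{4/3+o(1)}$.
\end{corollary}

These bounds are known, and our contribution is the proof. Apart from textbook facts about flows it uses two results, both of which \cite{LS19} also uses: the solver of \cite{KPSW19}, and the algorithm of Goldberg and Rao \cite{GR98} for the range $U>\sqrt m$. No lemma of \cite{LS19} or of later work is assumed.

\subsection{Previous Work}
\label{sec:previous}

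\textbf{Weighted IPMs:} Building on \cite{CKMST11}, M\k{a}dry \cite{Madry13,Madry16} obtained time $\widetilde O(m^{10/7}U^{1/7})$, which \cite{LS19} improved. The closest work to ours is that of Liu and Sidford \cite{LS20} and Kathuria \cite{Kat20}, who reached $m^{4/3+o(1)}U^{1/3}$, and of Axiotis, M\k{a}dry, and Vladu \cite{AMV20} on unit capacity minimum cost flow. These papers keep barrier weights and preconditioning. To reach the exponent $4/3$ they optimize the barrier itself in each step, which calls for a further layer of convex optimization on top of \cite{KPSW19}. Our step is a single instance of the problem that \cite{KPSW19} solves.

\textbf{Almost Linear Time:} Maximum flow can now be solved in $m^{1+o(1)}\log U$ time \cite{CKL22,BCK24}, and there are recent simplifications \cite{KMPS26,LW26}. The shortest argument that we know in this line is that of Li and Wice \cite{LW26}. It invokes the dynamic min-ratio cut data structure of \cite{BCK24}, which is the main component of that earlier almost linear time algorithm, as well as an approximate flow algorithm for balanced graphs \cite{EMPS16}. These results are faster than ours, but Theorem~\ref{thm:main} needs none of their machinery. The solver we use is itself a substantial theorem, but it concerns a static, undirected problem without capacity constraints.

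\textbf{Ideas We Reuse:} Limiting a step with an $\ell_p$ term is due to \cite{LS19}, and augmenting directly by the regularized flow appears in \cite{AMV20,LS20}. Bounding congestion through the maximum principle for potentials goes back to \cite{Madry16}; see also \cite[Lemma 5.2]{LS19}. Solving a perturbed instance and repairing it afterwards is done in \cite{Madry13,CMSV17,AMV20}. Our padding is a form of the reduction in \cite{Lin09,Madry13}, and our rounding follows Cohen \cite{Coh95}. Iterates that leave the feasible region are familiar from non-interior continuation methods \cite{CH93}. To our knowledge, the new parts are the use of the two-case update in Section~\ref{sec:update} and the error analysis in Section~\ref{sec:error}, which together replace weights, centering, and preconditioning.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:setup} introduces padding, rounding, and the update rule. Section~\ref{sec:main} gives the algorithm and proves Theorem~\ref{thm:main} from one lemma about a single step, which is proved in Section~\ref{sec:capped}. Section~\ref{sec:open} lists open problems. The rounding lemma is proved in Appendix~\ref{sec:rounding}.

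\section{Preliminaries}
\label{sec:prelim}

\paragraph{General Notation.} Products, powers, and reciprocals of vectors are entrywise, and $1_s$ is the indicator vector of $s$. We count arithmetic operations on real numbers and assume that $m$ exceeds a sufficiently large constant. Throughout,
\[
p=2\lceil\sqrt{\log m}\,\rceil \qquad\text{and}\qquad \kappa=m^{3/(p-1)},
\]
so that $p$ is even and $2\le\kappa\le m^{o(1)}$.

\paragraph{Graphs and Flows.} Graphs $G=(V,E)$ may have loops and parallel edges. We discard edges of capacity zero and isolated vertices other than $s,t$. A \emph{flow} is any $f\in\R^E$ that is conserved at all vertices except $s$ and $t$. Its entries may be negative or exceed the capacities. Flows are thus exactly the circulations of the graph in which $s$ and $t$ are identified. The \emph{value} $\val(f)$ is the net flow out of $s$. For potentials $y\in\R^V$ and an edge $e=(a,b)$ let $(By)_e=y_a-y_b$. Every flow satisfies
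\begin{equation}
\label{eq:pair}
\langle By,f\rangle=(y_s-y_t)\,\val(f).
\end{equation}

\paragraph{The Maximum Flow Problem.} Given capacities $u$, the \emph{violation} of a flow is $\viol(f)=\sum_e\dist(f_e,[0,u_e])$. The flow is \emph{feasible} if $\viol(f)=0$, and $F^*$ denotes the largest value of a feasible flow. Summing over a minimum cut shows that every flow satisfies
\begin{equation}
\label{eq:cut}
\val(f)\le F^*+\viol(f).
\end{equation}
The algorithm of \cite{GR98} finds a maximum flow in $O(m^{3/2}\log m\log U)$ time for integer capacities at most $U\ge2$.

\paragraph{Smoothed $\ell_2$-$\ell_p$ Flows.} We use the following result, stated for zero demands and initial solution $0$.\footnote{Loops and parallel edges cause no difficulty. Replacing each edge by a path of three edges with the same $g_e$ and $w_e$ gives a simple graph and multiplies the objective by $3$.}

\begin{theorem}[Theorem 1.1 in \cite{KPSW19}]
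\label{thm:kpsw}
Fix a constant $C$. Given a graph with $m$ edges and polynomially bounded $g\in\R^E$ and $w\in\R^E_{\ge0}$, let $\Phi(f)=\sum_e(g_ef_e+w_ef_e^2+|f_e|^p)$ and let $\Phi^*$ be its minimum over circulations. In time $2^{O(p^{3/2})}m^{1+O(1/\sqrt p)}=m^{1+o(1)}$ one can compute a circulation $f$ that with high probability satisfies
\[
\Phi(f)-\Phi^*\le m^{-C}\,(\Phi(0)-\Phi^*+1).
\]
\end{theorem}

\section{Overview of Approach}
\label{sec:overview}

This section is informal. Scale the capacities so that they form a vector $c\in[1,k]^E$. Suppose that a strictly feasible flow $f$ and potentials $Y$ with voltage $Y_s-Y_t=\lambda$ satisfy the central path equation
\[
BY=\frac1{c-f}-\frac1f .
\]
Pairing both sides with $f^*-f$, for a maximum flow $f^*$, gives $\lambda(F^*-\val(f))\le2m$. We aim to reach $\lambda=k$, where $O(m/k)$ units remain to be routed. An error of $\ell_1$ norm $Z$ in the equation adds about $kZ$ to the bound $2m$, so we can afford $Z\approx m/k$. We can afford the same total violation of the capacities.

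Linearizing the equation shows that raising the voltage by $\delta$ adds an electric flow $\Delta$. A residual capacity $x$ contributes $1/x^2$ to the resistance of its edge $e$, and its congestion is $\rho=\Delta_e/x$. Hence $\rho^2$ is at most the flow on $e$ times the potential drop across $e$. The drop is at most $\delta$ by the maximum principle, and an $\ell_p$ term caps the flow at a constant. So $|\rho|\le1/2$ whenever $\delta$ is a small constant, however small $x$ is.

The linearization error is about $\rho^2/x$ if we leave it in $1/x$, and about $\rho^2x$ if we leave it in $x$. One of these is at most $\rho^2$. The error of the whole step is therefore about $\sum\rho^2$, which is the energy of $\Delta$ and is at most $\delta\,\val(\Delta)$. The $\ell_p$ term adds at most about $\kappa$ times as much.

Now take $\delta=\eta\lambda$. While the voltage doubles from $\lambda$ to $2\lambda$, the value grows by $O(m/\lambda)$, so the error grows by $O(\kappa\eta m)$. Thus $\eta\approx1/(\kappa k)$ is affordable, and $km^{o(1)}$ steps suffice. In the original units $O(mU/k^2)$ augmenting paths remain, and we balance the two costs with $k=(mU)^{1/3}$.

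\section{Algorithm Setup}
\label{sec:setup}

\subsection{Padding and Rounding}

To \emph{pad} a graph, add for each edge $(a,b)$ two edges $(t,a)$ and $(b,s)$ of the same capacity. No simple directed $s$-$t$ path uses a new edge, so $F^*$ does not change. The padded graph is an edge-disjoint union of walks $t\to a\to b\to s$, each with one capacity. Hence filling every edge to half its capacity gives a flow, which will be our starting point.

At the end we remove the violation with the following routine lemma, proved in Appendix~\ref{sec:rounding}.

\begin{lemma}[Rounding]
\label{lem:round}
Given a flow $f$ in a graph with integer capacities, we can compute in $O(m\log m+\|f\|_1)$ time a feasible integral flow that is a sum of simple directed $s$-$t$ paths and has value at least $\val(f)-\viol(f)-1$.
\end{lemma}

\subsection{Updating Residual Capacities}
\label{sec:update}

When $h$ units are pushed through a residual capacity $x>0$, we would like to replace $x$ by $x-h$ and $1/x$ by $1/x+h/x^2$. For $|h|\le x/2$ define
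\[
\Upd(x,h)=\begin{cases}
x-h & \text{if } x\ge1,\\
(1/x+h/x^2)^{-1} & \text{if } x<1.
\end{cases}
\]

\begin{lemma}[Update Error]
\label{lem:update}
Let $x>0$ and $\rho=h/x\in[-\frac12,\frac12]$. Then $x'=\Upd(x,h)$ is positive, and
\[
x'=x-h+\alpha \quad\text{and}\quad \frac1{x'}=\frac1x+\frac h{x^2}+\beta
\qquad\text{for some }\alpha,\beta\in[0,2\rho^2].
\]
\end{lemma}

\begin{proof}
If $x\ge1$ then $x'=x(1-\rho)$, so $\alpha=0$ and $\beta=\frac{\rho^2}{x(1-\rho)}$. If $x<1$ then $x'=\frac x{1+\rho}$, so $\beta=0$ and $\alpha=\frac{x\rho^2}{1+\rho}$.
\end{proof}

\section{Maximum Flow in Time $m^{4/3+o(1)}U^{1/3}$}
\label{sec:main}

\subsection{The Progress Step}

Each step is a \emph{capped electric flow}: it is bounded on every edge and nearly obeys Ohm's law $By=r\Delta$. We prove the following lemma in Section~\ref{sec:capped}.

\begin{lemma}[Algorithm \Capped]
\label{lem:capped}
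Given resistances $r\in[m^{-4},m^4]^E$ and a voltage $\delta\in[m^{-4},\frac1{16}]$, the algorithm $\Capped(r,\delta)$ runs in $m^{1+o(1)}$ time and returns a flow $\Delta$ for which the following hold with high probability.
\begin{enumerate}
\item Every edge has $|\Delta_e|\le2$ and $r_e|\Delta_e|\le2\delta$.
\item There are potentials $y$ with $y_s-y_t=\delta$ and
\[
\|By-r\Delta\|_1+2\sum_e r_e\Delta_e^2\le\kappa\,\delta\,\val(\Delta)+\frac1m .
\]
\end{enumerate}
\end{lemma}

The potentials are needed only in the analysis. Here and in Section~\ref{sec:error}, let $G$ have $m$ edges and real capacities $c\in[1,k]^E$, where $1<k\le\sqrt m$ and $c/2$ is a flow. Put
\[
\eta=\frac1{200\,\kappa k\ln m},\qquad
\lambda_j=\frac{(1+\eta)^j}k,\qquad
\delta_j=\lambda_j-\lambda_{j-1}=\eta\lambda_{j-1},
\]
and let $T$ be the least index with $\lambda_T\ge k$. Then $\lambda_T\le2k$, and $\delta_j\in[\eta/k,\eta k]\subseteq[m^{-4},\frac1{16}]$ for $1\le j\le T$. From $(1+\eta)^T\le2k^2\le2m$ we get $\eta T\le3\ln m$. In particular $T\le km^{o(1)}\le m-2$.

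\begin{algorithm}[h]
\caption{$\Ramp(G,c,k)$. Returns a nearly feasible flow of nearly maximum value.}
$f\gets c/2$, \ $x^+\gets c/2$, \ $x^-\gets c/2$\;
\For{$j=1$ \KwTo $T$}{
$r\gets 1/(x^+)^2+1/(x^-)^2$\;
$\Delta\gets\Capped(r,\delta_j)$, \ $f\gets f+\Delta$\;
$x_e^+\gets\Upd(x_e^+,\Delta_e)$ and $x_e^-\gets\Upd(x_e^-,-\Delta_e)$ for every edge $e$\;
}
\Return $f$\;
\end{algorithm}

We condition on the success of all calls to \Capped, which has high probability by a union bound. Write $r^{(j)},\Delta^{(j)},y^{(j)}$ for the vectors of Lemma~\ref{lem:capped} in iteration $j$. We first check that the algorithm is well defined and that $x^\pm$ overestimate the residual capacities.

\begin{lemma}[Invariants]
\label{lem:inv}
All calls to \Capped\ and $\Upd$ have valid inputs. After $j$ iterations, $0\le j\le T$, every edge $e$ satisfies
\begin{enumerate}
\item $x_e^+\ge c_e-f_e$ and $x_e^-\ge f_e$,
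\item $x_e^++x_e^--c_e\le2\sum_{i\le j}r_e^{(i)}(\Delta_e^{(i)})^2$,
\item $1/m\le x_e^\pm\le17k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Item 3 gives $r\in[m^{-4},m^4]^E$ at the start of iteration $j$, so Lemma~\ref{lem:capped} applies. The two updates on $e$ have $\rho^\pm=\pm\Delta_e/x_e^\pm$, and
\begin{equation}
\label{eq:rho}
(\rho^+)^2+(\rho^-)^2=r_e\Delta_e^2\le4\delta_j\le\tfrac14 .
\end{equation}
So Lemma~\ref{lem:update} applies too. It shows that $x_e^+-(c_e-f_e)$ and $x_e^--f_e$ do not decrease, and that their sum increases by at most $2r_e\Delta_e^2$. This proves items 1 and 2. By item 2 and \eqref{eq:rho}, $x_e^\pm\le c_e+8\lambda_T\le17k$. Finally, $1/x_e^\pm$ starts at no more than $2$ and increases by at most $r_e|\Delta_e|+2r_e\Delta_e^2\le1$ per iteration, so it stays at most $T+2\le m$.
\end{proof}

\subsection{Bounding the Total Error}
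\label{sec:error}

Let $D_j=F^*-\val(f)$ after $j$ iterations, and define the \emph{total error} of the run as
\[
Z=\frac mk+\sum_{j=1}^T\Big(\|By^{(j)}-r^{(j)}\Delta^{(j)}\|_1+2\sum_e r_e^{(j)}(\Delta_e^{(j)})^2\Big).
\]
We bound each $D_j$ in terms of $Z$, and then $Z$ in terms of the $D_j$.

\begin{lemma}[Duality Gap]
\label{lem:gap}
After $j$ iterations, $0\le j\le T$, we have $\viol(f)\le Z$ and $|\lambda_jD_j|\le2m+17kZ$.
\end{lemma}

\begin{proof}
By item 1 of Lemma~\ref{lem:inv} and positivity,
\[
x_e^++x_e^-\ge\max\{c_e-f_e,0\}+\max\{f_e,0\}=c_e+\dist(f_e,[0,c_e]).
\]
Summing item 2 over the edges gives $\viol(f)\le Z$. By \eqref{eq:cut}, it follows that $\lambda_jD_j\ge-2kZ$.

For the upper bound let $Y=\lambda_01_s+\sum_{i\le j}y^{(i)}$, so that $Y_s-Y_t=\lambda_j$, and let
\[
z=BY-\Big(\frac1{x^+}-\frac1{x^-}\Big).
\]
Initially $\|z\|_1\le m\lambda_0=m/k$. By Lemma~\ref{lem:update}, an iteration changes $1/x_e^+-1/x_e^-$ by $r_e\Delta_e$, up to an error of at most $2r_e\Delta_e^2$. It therefore changes $z$ by at most $\|By-r\Delta\|_1+2\sum_er_e\Delta_e^2$ in $\ell_1$ norm. Hence $\|z\|_1\le Z$ at all times.

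Let $f^*$ be a maximum feasible flow and $d=f^*-f$. Items 1 and 3 of Lemma~\ref{lem:inv} give $-x^-\le d\le x^+$ and $\|d\|_\infty\le17k$. By \eqref{eq:pair},
\[
\lambda_jD_j=\langle BY,d\rangle=\sum_e\Big(\frac{d_e}{x_e^+}+\frac{-d_e}{x_e^-}\Big)+\langle z,d\rangle\le2m+17kZ. \qedhere
\]
\end{proof}

\begin{lemma}[Algorithm \Ramp]
\label{lem:ramp}
$\Ramp(G,c,k)$ runs in $km^{1+o(1)}$ time and with high probability returns a flow with $\viol(f)\le4m/k$ and $\val(f)\ge F^*-70m/k$.
\end{lemma}

\begin{proof}
The time bound follows from $T\le km^{o(1)}$. Let $M=2m+17kZ$. Since $\val(\Delta^{(j)})=D_{j-1}-D_j$, summation by parts gives
\[
\sum_{j=1}^T\delta_j\val(\Delta^{(j)})
=\eta\sum_{j=1}^T\lambda_{j-1}(D_{j-1}-D_j)
=\eta\Big(\lambda_0D_0-\lambda_TD_T+\sum_{j=1}^T\delta_jD_j\Big)
\le\eta(2+\eta T)M,
\]
where we used Lemma~\ref{lem:gap} and $\delta_j\le\eta\lambda_j$. As $2+\eta T\le4\ln m$, the right side is at most $M/(50\kappa k)$. Summing item 2 of Lemma~\ref{lem:capped} over the iterations now gives
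\[
Z\le\frac mk+\frac Tm+\frac M{50k}\le\frac{2m}k+\frac m{25k}+\frac{17}{50}Z .
\]
Hence $Z\le4m/k$ and $M\le70m$. The claims follow from Lemma~\ref{lem:gap} with $j=T$, since $\lambda_T\ge k$.
\end{proof}

\subsection{Full Algorithm and Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $U>\sqrt m$, run the algorithm of \cite{GR98}. Here $\log U=O((U/\sqrt m)^{1/4}\log m)$, so the time is $O(m^{11/8}U^{1/4}\log^2m)$.

Suppose that $U\le\sqrt m$. Pad the graph, which triples $m$, and let $u$ denote its capacities. With this new $m$ set $k=(mU)^{1/3}$. Then $U\le k\le\sqrt m$, so $c=(k/U)u$ lies in $[1,k]^E$, and $c/2$ is a flow. Run $\Ramp(G,c,k)$ and multiply its output by $U/k$. Since $(U/k)(m/k)=k$, Lemma~\ref{lem:ramp} shows that the resulting flow $f$ satisfies
\[
\viol(f)\le4k\qquad\text{and}\qquad\val(f)\ge F^*-70k
\]
with respect to $u$. In particular $\|f\|_1\le mU+4k=O(mk)$. Lemma~\ref{lem:round} turns $f$ into a feasible integral flow of value at least $F^*-74k-1$ that uses no padding edge. At most $74k+1$ augmenting paths in the original graph make it maximum, in $O(mk)$ time.

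The total time is $km^{1+o(1)}=m^{4/3+o(1)}U^{1/3}$. This is at most $m^{11/8+o(1)}U^{1/4}$ because $U^{1/12}\le m^{1/24}$.
\end{proof}

\section{Capped Electric Flows via Smoothed $\ell_2$-$\ell_p$ Flows}
\label{sec:capped}

\begin{proof}[Proof of Lemma~\ref{lem:capped}]
Consider minimizing, over all flows $\Delta$,
\[
\Phi(\Delta)=-\delta\,\val(\Delta)+\sum_e\Big(\frac12r_e\Delta_e^2+\Delta_e^p\Big).
\]
Since $\val(\Delta)=\langle B1_s,\Delta\rangle$, this is an instance of Theorem~\ref{thm:kpsw} once $s$ and $t$ are identified. \Capped\ returns the output of that theorem with $C=30$. We first analyze the exact minimizer $h$.

The gradient of $\Phi$ at $h$ is orthogonal to all flows, so it equals $By'$ for some $y'$ with $y'_s=y'_t$. The potentials $y=y'+\delta1_s$ then satisfy $y_s-y_t=\delta$ and
\begin{equation}
\label{eq:ohm}
(By)_e=r_eh_e+p\,h_e^{p-1}\qquad\text{for every edge }e.
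\end{equation}

\emph{Item 1.} As $p-1$ is odd, \eqref{eq:ohm} shows that $h$ always runs from higher to strictly lower potential. Start at an edge $e$ with $h_e\ne0$ and follow the flow forwards and backwards. By conservation, this extends $e$ to a strictly descending path with both ends in $\{s,t\}$. The path must run from $s$ to $t$, so $|(By)_e|\le\delta$. Therefore $r_e|h_e|+p|h_e|^{p-1}\le\delta$ on every edge, which gives $|h_e|\le1$ and $r_e|h_e|\le\delta$.

\emph{Item 2.} Pairing \eqref{eq:ohm} with $h$ and using \eqref{eq:pair} gives $\delta\,\val(h)=\sum_e(r_eh_e^2+p\,h_e^p)$. Also $|h_e|^{p-1}\le\kappa h_e^p+m^{-3}$, as one sees by comparing $|h_e|$ with $1/\kappa$. Since $\kappa\ge2$,
\begin{equation}
\label{eq:exact}
\|By-rh\|_1+2\sum_er_eh_e^2=\sum_e\big(p|h_e|^{p-1}+2r_eh_e^2\big)\le\kappa\,\delta\,\val(h)+pm^{-2}.
\end{equation}

\emph{Solver error.} We have $\Phi(0)-\Phi(h)\le\sum_e\delta^2/(2r_e)\le m^5$, so the returned flow $\Delta$ satisfies $\Phi(\Delta)-\Phi(h)\le\frac12m^{-24}$. As $\Phi$ is $m^{-4}$-strongly convex, $\|\Delta-h\|_\infty\le m^{-10}$. Hence $|\Delta_e|\le2$ and $r_e|\Delta_e|\le\delta+m^{-6}\le2\delta$. Replacing $h$ by $\Delta$, with the same $y$, changes the two outer expressions in \eqref{eq:exact} by $O(m^{-5})$. Since $pm^{-2}+O(m^{-5})\le1/m$, the lemma follows.
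\end{proof}

\section{Potential Simplifications and Open Problems}
\label{sec:open}

The solver of \cite{KPSW19} enters only through Lemma~\ref{lem:capped}, whose second item allows an error of $m^{o(1)}$ times $\delta\,\val(\Delta)$. It would be interesting to prove that lemma directly from a Laplacian solver or an approximate undirected maximum flow algorithm. We also do not know whether an argument of this kind can break the $m^{3/2}$ bound with only logarithmic dependence on $U$.

{\small
\begin{thebibliography}{99}

\bibitem{AMV20} K.~Axiotis, A.~M\k{a}dry, and A.~Vladu. Circulation control for faster minimum cost flow in unit-capacity graphs. In \emph{FOCS}, 2020. arXiv:2003.04863.

\bibitem{BCK24} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, M.~Probst Gutenberg, and S.~Sachdeva. Almost-linear time algorithms for decremental graphs: Min-cost flow from duality. In \emph{FOCS}, 2024.

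\bibitem{CH93} B.~Chen and P.~T. Harker. A non-interior-point continuation method for linear complementarity problems. \emph{SIAM J. Matrix Anal. Appl.}, 14(4), 1993.

\bibitem{CKL22} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022. arXiv:2203.00671.

\bibitem{CKMST11} P.~Christiano, J.~A. Kelner, A.~M\k{a}dry, D.~A. Spielman, and S.-H. Teng. Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs. In \emph{STOC}, 2011.

\bibitem{Coh95} E.~Cohen. Approximate max-flow on small depth networks. \emph{SIAM J. Comput.}, 24(3), 1995.

\bibitem{CMSV17} M.~B. Cohen, A.~M\k{a}dry, P.~Sankowski, and A.~Vladu. Negative-weight shortest paths and unit capacity minimum cost flow in $\widetilde O(m^{10/7}\log W)$ time. In \emph{SODA}, 2017.

\bibitem{EMPS16} A.~Ene, G.~Miller, J.~Pachocki, and A.~Sidford. Routing under balance. In \emph{STOC}, 2016.

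\bibitem{GR98} A.~V. Goldberg and S.~Rao. Beyond the flow decomposition barrier. \emph{J. ACM}, 45(5), 1998.

\bibitem{Kat20} T.~Kathuria. A potential reduction inspired algorithm for exact max flow in almost $\widetilde O(m^{4/3})$ time. arXiv:2009.03260, 2020.

\bibitem{KMPS26} R.~Kyng, S.~Meierhans, M.~Probst Gutenberg, and A.~Sulser. A simpler and faster min-cost flow solver via min-ratio cycles from distance oracles. arXiv:2609.23852, 2026.

\bibitem{KPSW19} R.~Kyng, R.~Peng, S.~Sachdeva, and D.~Wang. Flows in almost linear time via adaptive preconditioning. In \emph{STOC}, 2019. arXiv:1906.10340.

\bibitem{LW26} J.~Li and A.~Wice. Maximum flow without the outer IPM. arXiv:2608.17384, 2026.

\bibitem{Lin09} H.~Lin. Reducing directed max flow to undirected max flow. Manuscript, 2009.

\bibitem{LS19} Y.~P. Liu and A.~Sidford. Faster energy maximization for faster maximum flow. In \emph{STOC}, 2020. arXiv:1910.14276, 2019.

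\bibitem{LS20} Y.~P. Liu and A.~Sidford. Faster divergence maximization for faster maximum flow. arXiv:2003.08929, 2020.

\bibitem{Madry13} A.~M\k{a}dry. Navigating central path with electrical flows: From flows to matchings, and back. In \emph{FOCS}, 2013.

\bibitem{Madry16} A.~M\k{a}dry. Computing maximum flow with augmenting electrical flows. In \emph{FOCS}, 2016.

\end{thebibliography}}

\appendix

\section{Proof of Lemma~\ref{lem:round}}
\label{sec:rounding}

\begin{proof}
The function $\Psi=\val-\viol$ is a sum of functions of single entries, each $2$-Lipschitz and linear between consecutive integers. We make $f$ integral while losing at most $1$ in $\Psi$, and then extract paths.

Identify $s$ and $t$, so that $f$ is a circulation, and let $\ell=\lceil\log_2(2m^2)\rceil$. Round the entries outside a spanning forest to multiples of $2^{-\ell}$, and restore conservation using the forest edges. All entries become multiples of $2^{-\ell}$ and move by at most $m2^{-\ell}$, so $\Psi$ drops by at most $1$.

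Next, for $i=\ell,\dots,1$, the edges on which $2^if_e$ is odd form an undirected subgraph with even degrees. Traversing its cycles gives, in $O(m)$ time, a circulation $h$ that equals $\pm2^{-i}$ on these edges and $0$ elsewhere. The entries of $f+h$ and $f-h$ are multiples of $2^{1-i}$, and no integer lies strictly between $f_e-h_e$ and $f_e+h_e$. Hence $\Psi(f+h)+\Psi(f-h)=2\Psi(f)$, and we replace $f$ by the one with larger $\Psi$. At the end $f$ is integral, and each entry has moved by at most $2$ in total.

Separate $s$ and $t$ again. In $O(m+\|f\|_1)$ time, decompose $f$ into unit cycles and simple unit paths between $s$ and $t$, each crossing every edge in the direction of $f$. Keep the paths from $s$ to $t$, of which there are at least $\val(f)$. For each edge $e$ with $f_e<0$, discard all paths through $e$. For each edge with $f_e>u_e$, discard paths through $e$ until at most $u_e$ remain. Edge $e$ costs at most $\dist(f_e,[0,u_e])$ paths, so at least $\Psi(f)$ paths survive. They are directed, and their sum is feasible.
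\end{proof}

\end{document}
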